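\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TA}{Theorem~\ref{thm:dichotomy}}
\newtheorem*{TB}{Theorem~\ref{thm:hard}}
\newtheorem*{TC}{Theorem~\ref{thm:algorithm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sP}{\#\mathrm{P}}

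\title{Counting linear extensions of skew shapes of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A skew shape of type $G$ is a poset made of one chain for each vertex of a graph $G$, with the chains of adjacent vertices interlaced. Paths and cycles give the ordinary, shifted and cylindric skew shapes. We prove that, for a hereditary class of graphs of bounded degree, the linear extensions of these posets can be counted in polynomial time if all but finitely many connected graphs in the class are paths or cycles, and that the problem is $\sP$-complete otherwise. The critical case is the Dynkin diagram of type $D$. On the positive side, we give a Pfaffian formula for posets that resemble a classical skew shape away from $k$ defects. It counts in polynomial time the standard tableaux of any diagram with a bounded number of corners, holes being allowed, and it has a $q$-analogue for the major index.
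\end{abstract}

\maketitle

\section{Introduction}

The number $e(\cP)$ of linear extensions of a finite poset $\cP$ is $\sP$-complete to compute \cite{BW}. It remains so for posets of height two or dimension two \cite{DP} and for $N$-free posets of height three \cite{ASS}. Against this stands a short list of families that can be counted efficiently. Tree posets \cite{Atk}, and more generally posets whose Hasse diagrams have bounded treewidth \cite{KHNK}, yield to recursion. The best-known families of unbounded treewidth owe their place on the list to an exact formula: a product of hook lengths for $d$-complete posets \cite{Pro}, a determinant for skew shapes \cite{Ait}, a Pfaffian for shifted skew shapes \cite{Ste}, and a sum of determinants for cylindric shapes \cite{GK}. Garver, Grosser, Matherne and Morales \cite{GGMM} added mobile posets, which are counted by determinants of hook-length products.

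This paper asks how far the mechanism behind the formulas for skew shapes extends. In those shapes the cells are sorted into diagonals, and each diagonal interlaces at most two others. We show that counting stays easy when this pattern fails in a bounded number of places (Theorem~\ref{thm:algorithm}), and that it becomes $\sP$-complete when one diagonal interlaces three others (Theorem~\ref{thm:hard}). Together these results give a classification.

\subsection{Skew shapes of type \texorpdfstring{$G$}{G} and the complexity of \texorpdfstring{$e(\cP)$}{e(P)}}

Let $G$ be a connected graph. A \emph{skew shape of type $G$} is a poset colored by the vertices of $G$ in which any two adjacent colors form an alternating chain, and these chains generate the order (Definition~\ref{def:shape}). These are the alternating heaps familiar from the study of Coxeter groups \cite{BJN}. Every connected poset with at least two elements is a skew shape of some type. A class of graphs is \emph{hereditary} if it is closed under taking induced subgraphs.

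\begin{TA}
Let $\cG$ be a hereditary class of graphs of bounded degree, and consider the problem of computing $e(\cP)$ for a skew shape $\cP$ of type $G\in\cG$. If all but finitely many connected graphs in $\cG$ are paths or cycles, then the problem can be solved in polynomial time. Otherwise it is $\sP$-complete.
\end{TA}

The hardness comes from one explicit family. For a strict partition $\lambda$, let $\cD(\lambda)$ be the shifted diagram of $\lambda$ with two new incomparable elements inserted between each pair of consecutive cells of the main diagonal. Its type is a Dynkin diagram of type $D$. If we insert one element or none, the count is given by Thrall's product formula \cite{Thr}.

\begin{TB}
Computing $e(\cD(\lambda))$, with $\lambda$ given in unary, is $\sP$-complete.
\end{TB}

Thus, unless $\mathrm{FP}=\sP$, no polynomial-size determinant or Pfaffian with efficiently computable entries counts shapes of type $D$. The reductions in \cite{BW,DP,ASS} build gadgets into the poset. Here there is no room for gadgets, since the input is a single partition. We treat its parts as variables and find a permanent in a pole of the resulting rational function.

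\subsection{Pfaffian formulas and a \texorpdfstring{$q$}{q}-analogue}

Few formulas are known for diagrams other than the classical ones; see the survey \cite{AR}. Baryshnikov--Romik \cite{BR} treated diagonal strips. Adin--King--Roichman \cite{AKR} and Panova \cite{Pan} found product formulas for special truncated shapes, and Panova suggested that other truncated shapes might have determinantal formulas.

We introduce a local structure on a poset, called a \emph{weave}, whose \emph{defects} are the places where the interlacing pattern fails (Definition~\ref{def:weave}). Theorem~\ref{thm:pfaffian} expresses the order polynomial of such a poset through Pfaffians. It has the following consequence.

\begin{TC}
Given a naturally labeled poset $\cP$ with $n$ elements and a weave on $\cP$ with $k$ defects, one can compute $e(\cP)$, and the joint distribution of $\des$ and $\maj$ over its linear extensions, in time $n^{O(k+1)}$.
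\end{TC}

This applies to every poset generated by two partial injections that commute at all but $k$ elements (Corollary~\ref{cor:commute}), and to every finite subset of $\ZZ^2$ with $k$ corners (Corollary~\ref{cor:corners}).

\subsection*{Outline}

Section~\ref{sec:prelim} fixes notation and recalls the standard facts that we use. Section~\ref{sec:weaves} introduces weaves, proves the Pfaffian formula, and applies it to diagrams with holes. Section~\ref{sec:hard} treats type $D$, and Section~\ref{sec:class} proves the classification. Section~\ref{sec:final} contains variations and open questions.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\ldots,m\}$. For a vector $u$ and a set $S$ of indices, we put $u(S)=\sum_{j\in S}u_j$. Hardness always refers to polynomial-time Turing reductions. The only hardness result that we use is Valiant's theorem that counting the perfect matchings of a bipartite graph is $\sP$-complete \cite{Val}.

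\subsection{Posets and linear extensions}

Let $\cP$ be a poset with $n$ elements. The polytope of order-reversing maps $\cP\to[0,1]$ has volume $e(\cP)/n!$ \cite{St86}. For $m\ge1$, define
\[
\Omega_{\cP}(m;q):=\sum_{f}q^{\sum_{x\in\cP}(m-f(x))},
\]
where $f$ runs over the weakly order-preserving maps $\cP\to[m]$. This polynomial is multiplicative over the connected components of $\cP$. Once a natural labeling is fixed, the linear extensions of $\cP$ become permutations of $[n]$, each with a number of descents $\des$ and a major index $\maj$.

\begin{theorem}[{Stanley \cite{St72}}]\label{thm:stanley}
With $\sigma$ running over the linear extensions of $\cP$, we have
\[
\sum_{\sigma}t^{\des(\sigma)}q^{\maj(\sigma)}=\prod_{i=0}^{n}(1-tq^i)\cdot\sum_{m\ge1}\Omega_{\cP}(m;q)\,t^{m-1}.
\]
\end{theorem}

The left-hand side has degree less than $n$ in $t$, so it is determined by $\Omega_{\cP}(m;q)$ for $m\le n$.

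\subsection{Skew shapes of type \texorpdfstring{$G$}{G}}

\begin{definition}\label{def:shape}
Let $G$ be a connected simple graph with at least one edge. A \emph{skew shape of type $G$} is a finite poset whose elements are colored by vertices of $G$ so that
\begin{enumerate}
\item for each edge $\{a,b\}$ of $G$, the elements of color $a$ or $b$ form a chain along which the two colors alternate, and
\item every cover relation joins elements of adjacent colors.
\end{enumerate}
\end{definition}

\begin{example}
Color the cell $(i,j)$ by $j-i$. Connected skew shapes, shifted skew shapes and diagonal strips then become skew shapes whose type is a path, and cylindric shapes become skew shapes whose type is a cycle. Giving all elements different colors makes a connected poset into a skew shape whose type is its Hasse diagram.
\end{example}

\subsection{Determinants and Pfaffians}

Let $M$ be a skew-symmetric matrix with an ordered index set, and let $\xi_a$ be anticommuting variables. The Pfaffians of the principal submatrices $M_S$ are given by
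\begin{equation}\label{eq:exp}
\exp\Big(\frac12\sum_{a,b}M_{a,b}\,\xi_a\xi_b\Big)=\sum_S\Pf(M_S)\prod_{a\in S}\xi_a,
\end{equation}
where the product is taken in increasing order and $\Pf(M_S)=0$ when $|S|$ is odd. We need three standard evaluations.

\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item If $M$ has even order and all its entries above the diagonal are $1$, then $\Pf(M)=1$.
\item The Pfaffian of $\left(\begin{smallmatrix}0&B\\-B^{T}&0\end{smallmatrix}\right)$ is $(-1)^{r(r-1)/2}\det B$ if $B$ is an $r\times r$ matrix, and is $0$ if $B$ is not square.
\item Let $X_1<\cdots<X_r$ and $Y_1<\cdots<Y_r$. Then $\det\big(\mathbf 1[X_i\le Y_j]\big)$ is $1$ if $X_1\le Y_1<X_2\le Y_2<\cdots<X_r\le Y_r$, and is $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by expanding along the first row, and part (2) follows from \eqref{eq:exp}. In part (3), each row consists of zeros followed by ones, and the number of zeros weakly increases from row to row. The rows are distinct and nonzero exactly when row $i$ has $i-1$ zeros for all $i$. This is the stated condition, and the matrix is then unitriangular.
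\end{proof}

\section{Weaves and Pfaffian formulas for counting linear extensions}\label{sec:weaves}

\subsection{Weaves and their defects}

\begin{definition}\label{def:weave}
A \emph{weave} on a poset $\cP$ consists of an indexed family of nonempty chains, called \emph{threads}, and a partition of $\cP$ into \emph{diagonals}, such that
\begin{enumerate}
\item[(W1)] every element lies on one or two threads, and
\item[(W2)] a diagonal that meets a thread $c_1<c_2<\cdots<c_N$ has the form $\{c_i,c_{i+2},\ldots,c_{i+2j}\}$.
\end{enumerate}
A \emph{defect} is a pair $x<y$ of one of two kinds: a cover relation whose elements lie on no common thread, or a pair $(c_i,c_{i+2})$ on a thread whose elements lie in different diagonals.
\end{definition}

By (W2), each diagonal is a chain, and all its elements lie on the same threads. We call $\{c_1,c_3,\ldots\}$ the \emph{odd side} of a thread and $\{c_2,c_4,\ldots\}$ its \emph{even side}. Each side is a union of diagonals.

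\begin{example}\label{ex:paths}
Let $\cP$ be a skew shape whose type is a path or a cycle. Take the nonempty color classes as diagonals and the nonempty chains of Definition~\ref{def:shape}(1) as threads. This is a weave with no defects.
\end{example}

Call a weave \emph{tidy} if, for every defect $(x,y)$, the element $x$ is the largest in its diagonal and $y$ is the smallest in its diagonal. For defects of the second kind this is automatic. For a defect of the first kind, we achieve it by cutting the diagonal of $x$ just above $x$ and the diagonal of $y$ just below $y$. Each cut creates one defect, of the second kind. Hence a weave with $k$ defects gives a tidy weave with at most $3k$ defects.

\subsection{Pfaffian formula}

Slicing a shape along its diagonals is the method of \cite{BR,Pan}. Summing products of interlacing determinants to a single determinant or Pfaffian goes back to de Bruijn \cite{dB}; see also \cite{Ste,BoRa}. At a defect these summations break down for two reasons. A side of a thread need no longer be sorted, and the sizes of its diagonals are no longer forced. We repair the first with a threshold for each defect and the second with a bounded number of formal variables.

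Let $\cP$ be a connected poset with $n$ elements and a tidy weave, let $K$ be the set of defects, and fix $m\ge1$. We \emph{mark} every diagonal that contains an element of a defect. If $K$ is empty, we mark one arbitrary diagonal. Let $z_D$ be a variable if the diagonal $D$ is marked, and put $z_D=1$ otherwise.

\begin{definition}\label{def:matrix}
Let $\tau\in\{1,\frac32,2,\ldots,m\}^K$. The skew-symmetric matrix $M_\tau$ is built in four steps.
\begin{enumerate}
\item \emph{Indices.} For every diagonal $D$ and every $s\in\{2,\ldots,m+|D|\}$, there are two indices $(D,s,1)$ and $(D,s,2)$. The indices $(D,s,1)$ belong to one of the threads containing $D$. The indices $(D,s,2)$ belong to the other such thread if there is one, and otherwise form the \emph{cap} of $D$. Each thread with an odd number of elements, and each cap with $|D|$ odd, receives one more index, called its \emph{spare} index.

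\item \emph{Blocks.} We begin with a block diagonal matrix, with one block for each cap and each thread. The indices of a cap are ordered by $s$, with the spare index last, and all entries of its block above the diagonal are $1$. In a thread, the index $(D,s,\cdot)$ lies on the same side as $D$. Its \emph{height} is $s$ plus the number of elements of that side lying below $D$. The spare index lies on the even side and has height $\infty$. If $a$ is on the odd side, $b$ is on the even side, and the height of $a$ is at most that of $b$, then the entry $(a,b)$ is $1$ and the entry $(b,a)$ is $-1$. All other entries of the block are $0$.

\item \emph{Weights.} Let $L_D$ be the largest $\tau_{(x,y)}$ with $y\in D$, or $1$ if there is none. Let $U_D$ be the smallest $\tau_{(x,y)}$ with $x\in D$, or $m$ if there is none. Multiply the row and the column of $(D,s,1)$ by
\[
w(D,s):=z_D\,q^{-s}\,\mathbf 1\big[L_D+1\le s\le U_D+|D|\big].
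\]

\item \emph{Links.} Put $1$ in each position $((D,s,1),(D,s,2))$ and $-1$ in the transposed position.
\end{enumerate}
\end{definition}

The matrix $M_\tau$ has order at most $2n(m+1)$. To define its Pfaffian, we list the spare indices first and then the pairs $(D,s,1),(D,s,2)$, sorted by diagonal and then by $s$. We write $|\tau|$ for the sum of the entries of $\tau$.

\begin{theorem}\label{thm:pfaffian}
With $\kappa=mn+\sum_D\binom{|D|+1}{2}$, we have
\begin{equation}\label{eq:pfaffian}
\Omega_{\cP}(m;q)=\pm\, q^{\kappa}\sum_{\tau}(-1)^{2|\tau|}\Big[\prod_{D\text{ marked}}z_D^{|D|}\Big]\Pf(M_\tau),
\end{equation}
where the brackets extract a coefficient, and the overall sign is determined by the positivity of the left-hand side.
\end{theorem}

\begin{proof}
We first expand the Pfaffian. The left-hand side of \eqref{eq:exp} is the product of the exponentials of the blocks and of $\prod_{D,s}(1+\xi_{D,s,1}\xi_{D,s,2})$. In a term that uses every variable, let $S_D$ be the set of those $s$ for which the summand $1$ is taken from the last product. Each block $A$ must then supply its spare index, if it has one, and exactly those of its indices $(D,s,\cdot)$ with $s\in S_D$. Let $A_S$ be the corresponding principal submatrix, without the weights. In a thread we list the odd side before the even side. Within a side we sort by the position of the diagonal and then by $s$, with the spare index last. We obtain
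\begin{equation}\label{eq:expansion}
\Pf(M_\tau)=\sum_{S=(S_D)}\varepsilon(S)\prod_D\prod_{s\in S_D}w(D,s)\prod_{\text{blocks }A}\Pf(A_S).
\end{equation}
The products $\xi_{D,s,1}\xi_{D,s,2}$ are central. Hence $\varepsilon(S)$ is the sign of the permutation that takes the supplied indices, listed block by block, to their order in $M_\tau$. It depends only on the cardinalities $|S_D|$.

Next we show that these cardinalities are forced. Consider a nonzero term of \eqref{eq:expansion} that contributes to the coefficient in \eqref{eq:pfaffian}, and call $D$ \emph{correct} if $|S_D|=|D|$. All marked diagonals are correct. If a side of a thread contains more than one diagonal, then each of its diagonals contains an element of a defect and so is marked. Now suppose that a thread contains one correct diagonal. Then all diagonals on that side are correct. By Lemma~\ref{lem:standard}(2), the two sides supply equally many indices, counting the spare one. So $\sum|S_D|=\sum|D|$ holds on the other side, and all diagonals on that side are correct as well.

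Correctness therefore spreads through each connected component of the graph in which two threads are adjacent when they share a diagonal. Every component contains a marked diagonal. This is clear if there is only one component. If there are several, then each is joined to another by a cover relation, because $\cP$ is connected, and this cover relation is a defect. Thus all diagonals are correct, and $\varepsilon(S)$ is a constant.

For $D=\{d_1<\cdots<d_\ell\}$, the rule $S_D=\{f(d_j)+j: j\in[\ell]\}$ is a bijection between the $\ell$-element subsets of $\{2,\ldots,m+\ell\}$ and the weakly increasing maps $f\colon D\to[m]$. So the contributing terms are indexed by the maps $f\colon\cP\to[m]$ that weakly increase along each diagonal. Since the weave is tidy, the weights of such a term are all nonzero if and only if
\begin{equation}\label{eq:threshold}
f(x)\le\tau_{(x,y)}\le f(y)\qquad\text{for all }(x,y)\in K.
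\end{equation}
In that case $q^\kappa$ times the power of $q$ in their product is $q^{\sum_x(m-f(x))}$.

Assume \eqref{eq:threshold}, and consider a thread $x_1<y_1<x_2<y_2<\cdots$. Two consecutive elements of a side either lie in one diagonal or form a defect, so $f$ weakly increases along each side. The heights of the supplied indices are $X_i=f(x_i)+i$ and $Y_i=f(y_i)+i$, followed by $\infty$ if the thread has a spare index. Both sequences strictly increase. By Lemma~\ref{lem:standard}(2) and (3), the thread contributes a constant sign if $X_i\le Y_i<X_{i+1}$ for all $i$, and $0$ otherwise. These inequalities say that $f(x_i)\le f(y_i)\le f(x_{i+1})$. Each cap contributes $1$, by Lemma~\ref{lem:standard}(1).

Up to a constant sign, $q^\kappa$ times the coefficient in \eqref{eq:pfaffian} is therefore the generating polynomial of the maps that weakly increase along every thread and satisfy \eqref{eq:threshold}. For $a,b\in[m]$, the sum of $(-1)^{2t}$ over all $t\in\frac12\ZZ$ with $a\le t\le b$ equals $\mathbf 1[a\le b]$. So the signed sum over $\tau$ replaces \eqref{eq:threshold} by the conditions $f(x)\le f(y)$. Every cover relation lies on a thread or is a defect, so the surviving maps are exactly the order-preserving ones.
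\end{proof}

\subsection{Computing \texorpdfstring{$e(\cP)$}{e(P)} and its major index \texorpdfstring{$q$}{q}-analogue}

\begin{theorem}\label{thm:algorithm}
Given a naturally labeled poset $\cP$ with $n$ elements and a weave on $\cP$ with $k$ defects, one can compute $e(\cP)$, and the joint distribution of $\des$ and $\maj$ over its linear extensions, in time $n^{O(k+1)}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:stanley}, it suffices to compute $\Omega_{\cP}(m;q)$ for $m\le n$. Each connected component of $\cP$ inherits a weave, so we may treat the components separately. After making the weave tidy, the sum in \eqref{eq:pfaffian} has at most $(2n)^{3k}$ terms. Each Pfaffian has order $O(n^2)$ and is a Laurent polynomial in at most $6k+2$ variables, with degrees polynomial in $n$. We find it by evaluating on a grid of $n^{O(k+1)}$ positive integer points and interpolating. Each evaluation is a numerical Pfaffian and takes polynomial time.
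\end{proof}

\begin{remark}
A weave on $\cP$ restricts to a weave on any convex subposet, and no new defects appear. The theorem therefore also covers all skew versions of $\cP$. It also gives an exactly uniform sampler: choose the first element $x$ with probability $e(\cP\setminus\{x\})/e(\cP)$ and repeat.
\end{remark}

\subsection{Diagrams with holes and notches}

In an ordinary skew shape, a step to the right and a step down commute as partially defined maps. The next result shows that it is enough for them to commute almost everywhere.

\begin{corollary}\label{cor:commute}
Let $\rho_0$ and $\rho_1$ be partial injections of an $n$-element set such that the relations $x<\rho_0(x)$ and $x<\rho_1(x)$ generate a partial order $\cP$. Say that they \emph{commute} at $x$ if $\rho_0\rho_1(x)$ and $\rho_1\rho_0(x)$ are equal or both undefined. If they commute at all but $k$ elements, then $e(\cP)$ can be computed in time $n^{O(k+1)}$.
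\end{corollary}

\begin{proof}
The map $(x,a)\mapsto(\rho_a(x),1-a)$ is a partial injection of $\cP\times\{0,1\}$ that strictly increases the first coordinate. Its maximal orbits project to chains, which we take as threads. Each element lies on exactly two of them.

Put $\delta(x)=\rho_0\rho_1(x)$ when both composites are defined and equal. Then $\delta$ is a partial injection, and we take its maximal orbits as diagonals. When $\delta(x)$ is defined, the pair $(\delta(x),a)$ comes two steps after $(x,a)$ for both values of $a$. This gives (W2). Every cover relation lies on a thread, and a defect $(c_i,c_{i+2})$ can occur only if the maps do not commute at $c_i$. Hence there are at most $2k$ defects, and Theorem~\ref{thm:algorithm} applies.
\end{proof}

A \emph{diagram} is any finite set of cells in $\ZZ^2$. A \emph{corner} of a diagram is a $2\times2$ window that contains one cell, three cells, or two diagonally opposite cells. A \emph{standard tableau} is a filling of the $n$ cells by $1,\ldots,n$ that increases along rows and columns. If a row or column has gaps, one may compare only adjacent cells, or one may also compare cells across the gaps.

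\begin{corollary}\label{cor:corners}
Under either convention, the standard tableaux of a diagram with $n$ cells and $k$ corners can be counted in time $n^{O(k)}$.
\end{corollary}

\begin{proof}
For the first convention, let $\rho_0$ and $\rho_1$ be the unit steps to the right and down. If they do not commute at $x$, then the window with $x$ in its upper left position contains three cells and is a corner.

For the second convention, let $\rho_0(x)$ and $\rho_1(x)$ be the next cells in the row and in the column of $x=(i,j)$. Suppose that they do not commute at $x$ and that the window at $x$ is not a corner. The window is not full, so by symmetry we may assume that it contains exactly $(i,j)$ and $(i,j+1)$. Since the maps do not commute, there is a first row $i'>i$ with a cell in column $j$ or $j+1$, and it has a cell in only one of these columns. The window at $(i'-1,j)$ is then a corner, and it determines $x$. Allowing for the symmetric case, the maps commute at all but at most $3k$ cells. In both cases we conclude by Corollary~\ref{cor:commute}.
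\end{proof}

\begin{example}
Under the first convention many corners cost nothing. A skew shape with $h$ separated rectangular holes in its interior has only $2h$ cells at which the steps fail to commute, however jagged its boundary is. Similarly, delete $\mu_i$ cells from the end of row $i$ of a Young diagram $\lambda$, as in \cite{AKR,Pan}. The steps can fail to commute only at the end of a row $i$ with $\mu_i>\mu_{i+1}$. So truncated shapes can be counted in polynomial time for arbitrary $\lambda$, provided that $\mu$ has a bounded number of distinct parts.
\end{example}

\section{Hardness of counting linear extensions in type \texorpdfstring{$D$}{D}}\label{sec:hard}

Let $\lambda$ be a strict partition with $d$ parts. Its shifted diagram consists of the cells $(i,j)$ with $i\in[d]$ and $i\le j<i+\lambda_i$, ordered coordinatewise.

\begin{definition}
The poset $\cD(\lambda)$ is obtained from the shifted diagram of $\lambda$ by adding, for each $i\in[d-1]$, two elements $\alpha_i$ and $\beta_i$ that cover $(i,i)$ and are covered by $(i+1,i+1)$. The poset $\cD^{\triangle}(\lambda)$ is obtained from $\cD(\lambda)$ by adding the relations $\alpha_i<\beta_i$.
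\end{definition}

Exchanging $\alpha_i$ with $\beta_i$ is an automorphism of $\cD(\lambda)$, so
\begin{equation}\label{eq:triangle}
e(\cD(\lambda))=2^{d-1}\,e(\cD^{\triangle}(\lambda)).
\end{equation}
Let $D_r$ be the graph on $r$ vertices obtained from a path by joining two new vertices to one of its ends, and let $D_r^{\triangle}$ be $D_r$ with an edge added between these two vertices. Color the cell $(i,j)$ by $j-i$, and use two further colors for the $\alpha_i$ and the $\beta_i$. Then $\cD(\lambda)$ and $\cD^\triangle(\lambda)$ are skew shapes of types $D_r$ and $D_r^\triangle$, where $r=\lambda_1+2$.

\subsection{An alternating sum of products}

Define
\[
\varphi(x):=\frac{2}{x(x-1)(x-2)},\qquad
F_d(u_1,\ldots,u_d):=\sum_{\sigma\in\mathfrak S_d}\sgn(\sigma)\prod_{i=1}^{d-1}\varphi\big(u_{\sigma(1)}+\cdots+u_{\sigma(i)}\big).
\]
The rational function $F_d$ is antisymmetric, and $F_1=1$.

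\begin{proposition}\label{prop:formula}
Let $\ell_1<\cdots<\ell_d$ be the parts of $\lambda$, and let $n=|\lambda|+2d-2$ be the size of $\cD(\lambda)$. Then
\[
e(\cD(\lambda))=\frac{(n-1)!}{\prod_j(\ell_j-1)!}\,F_d(\ell_1+2,\ldots,\ell_d+2).
\]
\end{proposition}

\begin{proof}
Consider the order-reversing maps from the shifted diagram to $[0,1]$ that take given values $y_1<\cdots<y_d$ on the main diagonal. They form a polytope of volume
\begin{equation}\label{eq:arm}
\det\Big(\frac{y_i^{\ell_j-1}}{(\ell_j-1)!}\Big)_{i,j\in[d]}.
\end{equation}
This is well known (compare \cite{KO}), and we recall the induction. Deleting the main diagonal leaves the shifted diagram with parts $\ell_j-1$. The values on its main diagonal range over the intervals $[y_{i-1},y_i]$, where $y_0=0$, and the first interval is absent if $\ell_1=1$. Integrate its determinant row by row. The result is \eqref{eq:arm} after subtracting each row from the next and, if $\ell_1=1$, expanding along the first column.

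The elements $\alpha_i$ and $\beta_i$ multiply this volume by $\prod_{i=2}^d(y_i-y_{i-1})^2$. Put $b_j=\ell_j+2$. Expand the determinant, and in the term of $\sigma$ put $B_i=b_{\sigma(1)}+\cdots+b_{\sigma(i)}$. We integrate over $y_1,y_2,\ldots$ in turn, using
\[
\int_0^y x^{B-3}(y-x)^2\,dx=\varphi(B)\,y^{B}.
\]
When we reach $y_i$, its exponent is $B_i-3$. The integral over $y_i$ therefore gives $\varphi(B_i)$ for $i<d$, and the last integral gives $1/(B_d-2)=1/n$. Multiplying the volume by $n!$ completes the proof.
\end{proof}

\begin{example}
For $\lambda=(3,2,1)$ we have $F_3(3,4,5)=\frac1{420}-\frac1{560}+\frac1{5040}=\frac1{1260}$, so $e(\cD(\lambda))=9!/(2\cdot1260)=144$. To check this directly, delete the cell $(1,3)$. There are then $3!\cdot3!$ linear extensions, and on average there are $4$ places to put the cell back.
\end{example}

\subsection{A nonvanishing lemma}

\begin{lemma}\label{lem:nonzero}
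There is a vector $w\in\ZZ^6$ with $w_1+\cdots+w_6=0$ such that $w(S)\notin\{0,1,2\}$ for all nonempty proper subsets $S\subset[6]$, and $F_6(w)\ne0$.
\end{lemma}

\begin{proof}
No sum over a nonempty proper subset of the variables is constant on a hyperplane $u_1+\cdots+u_r=c$. So $F_r$ restricts to a rational function on each such hyperplane. We claim that for $c=1$ this restriction is nonzero. This is clear for $r=1$.

Let $r\ge2$. Within the hyperplane, approach a generic point with $u_1=0$. The only factors that become singular are $\varphi(u_1)$, which occurs when $\sigma(1)=1$, and $\varphi(u_2+\cdots+u_r)=\varphi(1-u_1)$, which occurs when $\sigma(r)=1$. Since $u_1\varphi(u_1)\to1$ and $u_1\varphi(1-u_1)\to2$, we get
\begin{equation}\label{eq:residue}
u_1F_r(u_1,\ldots,u_r)\longrightarrow\big(1+2(-1)^{r-1}\big)F_{r-1}(u_2,\ldots,u_r).
\end{equation}
In the limit $u_2+\cdots+u_r=1$, so the claim follows by induction.

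Now take $r=6$ and $c=0$, and approach a generic point with $u_6=-1$. Since $\varphi$ is regular at $-1$, the only singular factor is $\varphi(u_1+\cdots+u_5)=\varphi(-u_6)$. Hence $(u_6+1)F_6\to2F_5(u_1,\ldots,u_5)$, where $u_1+\cdots+u_5=1$. This is nonzero by the claim. So $F_6$ is a nonzero rational function on the hyperplane $c=0$. The integer points are Zariski dense in this hyperplane, and the lemma follows.
\end{proof}

We fix such a vector $w$ once and for all.

\subsection{Reduction from the permanent}

The proof below uses polynomial interpolation, as in \cite{Val}, and encodes a matching problem in the digits of integers, as Garey and Johnson do for numerical partition problems \cite{GJ}. The link to linear extensions is that the pole of highest order of $F_d$ along a suitable line detects the partitions of the variables into sets with sum zero.

\begin{theorem}\label{thm:hard}
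Computing $e(\cD(\lambda))$, with $\lambda$ given in unary, is $\sP$-complete.
\end{theorem}

\begin{proof}
The problem clearly lies in $\sP$. Let $H$ be a bipartite graph with no isolated vertices, with both vertex classes labeled by $[a]$, and with $g$ edges. Then $a\le g$. We count the perfect matchings of $H$ with an oracle for $e(\cD(\lambda))$.

\smallskip
\emph{Step 1: triples.} We form three classes of $g$ \emph{items} each. Every item carries a vector in $\ZZ^3$.
\begin{itemize}
\item Class 1 has $\deg(i)$ items for each left vertex $i$. One of them is \emph{special} and carries $(i,0,1)$. The others carry $(i,0,0)$.
\item Class 2 has $\deg(j)$ items for each right vertex $j$. One of them is special and carries $(0,j,-1)$. The others carry $(0,j,0)$.
\item Class 3 has one item for each edge $ij$, and it carries $(-i,-j,0)$.
\end{itemize}
A \emph{triple} consists of one item from each class, with vectors adding up to zero. So it consists of an edge $ij$, an item of $i$ and an item of $j$, where the last two are both special or both not special. Let $N$ be the number of partitions of the $3g$ items into triples. In such a partition, the edges that receive special items form a perfect matching, and the other items of each vertex are distributed freely among its other edges. Hence $N$ is the number of perfect matchings of $H$ times $\prod_{x\in V(H)}(\deg(x)-1)!$, and it suffices to compute $N$.

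\smallskip
\emph{Step 2: numbers.} Let $d=6g$. Replace each item by two \emph{copies}, and number all copies by $[d]$ so that the second copy of each item directly follows the first. The two copies of an item of class $c$ have \emph{types} $2c-1$ and $2c$. We write $\theta(j)\in[6]$ for the type of $j$. To each $j\in[d]$ we attach a vector in $\ZZ^5\oplus\ZZ^3\oplus\ZZ^3$ with the following components.
\begin{itemize}
\item The first is the unit vector $\mathbf e_{\theta(j)}$ if $\theta(j)\le5$, and $(-1,\ldots,-1)$ if $\theta(j)=6$.
\item If $j$ is a copy of the $h$th item of class $c$, then the second is $h\mathbf e_c$ for the first copy and $-h\mathbf e_c$ for the second copy.
\item The third is the vector of the item for the first copy, and $0$ for the second copy.
\end{itemize}
These vectors are distinct, and their entries have absolute value at most $g$. Reading the eleven entries as digits in base $2dg+1$, we get distinct integers $v_1,\ldots,v_d$ of size polynomial in $g$. For $S\subset[d]$, we have $v(S)=0$ if and only if the vectors indexed by $S$ add up to zero. Consequently:
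\begin{enumerate}
\item[(a)] $v([d])=0$;
\item[(b)] if $v(S)=0$, then the six types occur equally often in $S$;
\item[(c)] a set $S$ with six elements has $v(S)=0$ if and only if it consists of both copies of each item of a triple.
\end{enumerate}
We identify each triple with this set of six copies.

Put $u_j=w_{\theta(j)}+Mv_j$, where $M$ is an integer larger than $M_0:=d\max_i|w_i|+2$. The integers $u_j$ are distinct. If $v(S)\ne0$, then $|u(S)|>2$. If $v(S)=0$, then by (b) we have $u(S)=0$, and $|S|$ is divisible by $6$.

\smallskip
\emph{Step 3: the pole of highest order.} Consider the rational function
\[
\Phi_M(s):=F_d(u_1+s,\ldots,u_d+s)=\sum_{\sigma\in\mathfrak S_d}\sgn(\sigma)\prod_{i=1}^{d-1}\varphi\big(u(\sigma[i])+is\big),
\]
where $\sigma[i]=\{\sigma(1),\ldots,\sigma(i)\}$. By Step 2, the $i$th factor is singular at $s=0$ only if $v(\sigma[i])=0$. In that case $i$ is a multiple of $6$, and the factor is $\varphi(is)\sim1/(is)$. So every term has a pole of order at most $g-1$ at $s=0$. By (a) and (c), the order equals $g-1$ exactly when cutting the word $\sigma(1)\cdots\sigma(d)$ into $g$ segments of length six gives a partition into triples.

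Fix an ordered partition $(T_1,\ldots,T_g)$ into triples. If we list each $T_r$ in order of type, the resulting word only rearranges the pairs of consecutive copies, so it is an even permutation. Since $u(T_r)=0$ for all $r$, the regular factors at $s=0$ involve only partial sums within a single $T_r$. Summing over the orders of $T_r$, with signs, gives $F_6(w+Mv_{T_r})$, where $v_T\in\ZZ^6$ lists the numbers $v_j$ with $j\in T$ in order of type. The singular factors contribute $1/(6^{g-1}(g-1)!)$, and each partition can be ordered in $g!$ ways. Therefore
\begin{equation}\label{eq:pole}
\lim_{s\to0}s^{g-1}\Phi_M(s)=\frac{g}{6^{g-1}}\,\Lambda(M),\qquad\text{where}\qquad
\Lambda(M):=\sum_{\{T_1,\ldots,T_g\}}\ \prod_{r=1}^gF_6(w+Mv_{T_r})
\end{equation}
and the sum is over the $N$ partitions into triples. We now regard $\Lambda$ as a rational function of $M$. By Lemma~\ref{lem:nonzero}, it is regular at $M=0$, and
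\begin{equation}\label{eq:value}
\Lambda(0)=N\cdot F_6(w)^g,\qquad F_6(w)\ne0.
\end{equation}

\smallskip
\emph{Step 4: interpolation.} Fix an integer $M>M_0$ of size polynomial in $g$, and put $U=2+\sum_j|u_j|$. The denominator of every term of $\Phi_M$ divides
\[
Q(s)=\prod_{i=1}^{d-1}\prod_{c=-U}^{U}(is+c).
\]
So $Q\Phi_M$ is a polynomial of degree at most $d(2U+1)$. For an integer $s>U$, the numbers $u_j+s-2$ are distinct and positive, so they are the parts of a strict partition $\lambda$. By Proposition~\ref{prop:formula} and the antisymmetry of $F_d$, one oracle call gives $\Phi_M(s)$. Polynomially many calls, on partitions of polynomial size, thus determine $\Phi_M$. By \eqref{eq:pole} they determine $\Lambda(M)$.

Finally, the denominator of every term of $\Lambda$ divides
\[
R(M)=\prod_{T}\ \prod_{\emptyset\ne S\subsetneq T}\ \prod_{c=0}^{2}\Big(\sum_{j\in S}(w_{\theta(j)}+Mv_j)-c\Big),
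\]
where $T$ runs over all triples, of which there are at most $g^3$. So $R\Lambda$ is a polynomial of degree at most $186g^3$, and $R(0)\ne0$ by the choice of $w$. We compute $\Lambda(M)$ for the first $186g^3+1$ integers $M>M_0$ and interpolate to find $\Lambda(0)$. By \eqref{eq:value} this gives $N$. All the arithmetic is on rational numbers with polynomially many digits.
\end{proof}

\begin{remark}
The threads and diagonals of Example~\ref{ex:paths} make sense for $\cD(\lambda)$. They satisfy (W2), they have no defects, and only the cells of the main diagonal lie on three threads. So the bound of two threads in (W1) cannot be raised, even for a single diagonal.
\end{remark}

\section{Classification of the types with efficient counting}\label{sec:class}

\begin{lemma}\label{lem:graph}
Let $r\ge4$. A connected graph that has a vertex of degree at least three and diameter at least $2r$ contains $D_r$ or $D_r^\triangle$ as an induced subgraph.
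\end{lemma}

\begin{proof}
Let $p_0$ have degree at least three. Some vertex is at distance $r$ from $p_0$; let $p_0,p_1,\ldots,p_r$ be a shortest path to it. This path is induced. Let $x$ and $y$ be two neighbors of $p_0$ other than $p_1$. They do not lie on the path, and they are not adjacent to $p_j$ for $j\ge3$.

If neither $x$ nor $y$ is adjacent to $p_1$ or $p_2$, then $x,y,p_0,\ldots,p_{r-3}$ induce $D_r$ or $D_r^\triangle$. Otherwise we may assume that $x$ is adjacent to $p_j$ for some $j\in\{1,2\}$, and we take $j$ as large as possible. Then $x,p_{j-1},p_j,\ldots,p_{j+r-3}$ induce $D_r$ or $D_r^\triangle$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $\cG$ be a hereditary class of graphs of bounded degree, and consider the problem of computing $e(\cP)$ for a skew shape $\cP$ of type $G\in\cG$. If all but finitely many connected graphs in $\cG$ are paths or cycles, then the problem can be solved in polynomial time. Otherwise it is $\sP$-complete.
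\end{theorem}

Here graphs are counted up to isomorphism, and the input consists of $G$ and the colored poset $\cP$.

\begin{proof}
If $G$ is a path or a cycle, we use Example~\ref{ex:paths} and Theorem~\ref{thm:algorithm} with $k=0$. If $G$ is one of finitely many other graphs, then $\cP$ is a union of a bounded number of chains. It therefore has polynomially many order ideals, and $e(\cP)$ is found by counting the maximal chains in the lattice of ideals. This proves the first statement.

Now suppose that $\cG$ contains infinitely many connected graphs that are neither paths nor cycles. Each has a vertex of degree at least three. Their diameters are unbounded, because their degrees are bounded. By Lemma~\ref{lem:graph}, the class $\cG$ contains $D_r$ for infinitely many $r$ or contains $D_r^\triangle$ for infinitely many $r$. Being hereditary, it contains one of these two families entirely. So the instances include all the posets $\cD(\lambda)$ or all the posets $\cD^\triangle(\lambda)$. The result follows from Theorem~\ref{thm:hard} and \eqref{eq:triangle}.
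\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Posets of dimension two}

List the shifted diagram row by row, placing $\alpha_i,\beta_i$ after row $i$. Then list it column by column, placing $\alpha_i,\beta_i$ after column $i$. The intersection of these two linear orders is $\cD^\triangle(\lambda)$, which therefore has dimension at most two. So Theorem~\ref{thm:hard} strengthens the theorem of Dittmer and Pak \cite{DP} for dimension two, whose proof relied on computer calculations.

\subsection{Where the product formula is lost}

Insert $c$ incomparable elements, rather than two, between consecutive diagonal cells. Then $\varphi(x)$ becomes $c!/(x(x-1)\cdots(x-c))$, and the constant in \eqref{eq:residue} becomes $\pm(1+(-1)^{r-1}c)$. For $c\ge2$ this never vanishes, and the proof of Theorem~\ref{thm:hard} goes through with $\{0,\ldots,c\}$ in place of $\{0,1,2\}$. For $c=1$ the constant vanishes at $r=2$. In that case the poset is a larger shifted diagram with its least element removed, and Thrall's formula applies.

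\subsection{Gluing at cut vertices}

Mobile posets \cite{GGMM} are assembled from simpler posets along bridges of the Hasse diagram. Weaves can be assembled in the same way. In Theorem~\ref{thm:pfaffian} we may prescribe the value of $f$ at an element $x$: make $\{x\}$ a diagonal, at the cost of at most two defects, and set the weights of its other values to zero. Suppose that each block of the Hasse diagram of $\cP$ contains at most $k$ cut vertices and comes with a weave with at most $k$ defects. We can then tabulate the order-preserving maps of each block by their values at the cut vertices, and combine the tables along the tree of blocks. This gives $\Omega_{\cP}(m;q)$ for $m\le n$, and hence $e(\cP)$, in time $n^{O(k+1)}$. Tree posets are the case in which every block is an edge.

\subsection{Open questions}

Theorem~\ref{thm:dichotomy} does not classify the classes of unbounded degree. Its proof gives hardness whenever the connected graphs in $\cG$ other than paths and cycles have unbounded diameter. We do not know the complexity for, say, trees of diameter four.

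Every poset has a weave in which the threads and diagonals are singletons and all cover relations are defects. So the running time in Theorem~\ref{thm:algorithm} cannot be polynomial in both $n$ and $k$ unless $\mathrm{FP}=\sP$. We do not know whether it can be improved to $h(k)\,n^{O(1)}$ for some function $h$. When the parameter is the treewidth of the Hasse diagram, such an improvement is impossible unless $\mathrm{FPT}=\mathrm{W}[1]$ \cite{EGKO}.

\end{document}
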